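# Tight complexity of quantum kernel inference from single-input oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

A trained quantum kernel model predicts by evaluating $f_\alpha(x)=\sum_{i=1}^N\alpha_ik(x,x_i)$ to precision $\varepsilon$. Gil-Fuster et al. showed that $O(\|\alpha\|_1/\varepsilon)$ queries suffice, but each of those queries runs $N$ feature-map circuits. Their gate-efficient alternative makes $\tilde O(\|\alpha\|_{2/3}/\varepsilon)$ feature-map calls, which can be $\sqrt N$ times the lower bound. We determine the number of feature-map calls up to constant factors, for every $\alpha$ and $\varepsilon$, in two settings. If the training Gram matrix is known to constant operator-norm error, the complexity is $\Theta(\|\alpha\|_1/\varepsilon)$. One algorithm is then optimal in both queries and black-box gate count, with no dependence on $N$ and no logarithmic factor. If nothing is known about the feature map, the complexity is given by an explicit formula in the sorted coefficients. The formula improves polynomially on the earlier bounds and contains a logarithmic overhead that we prove unavoidable. For example, the average of $N$ kernel values to precision $1/N$ costs $\Theta(N\log N/\log\log N)$ calls, where the previous bound was $\tilde O(N^{3/2})$. Both algorithms also handle mixed-state feature maps given by purifications.

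## 1 Introduction

A quantum kernel method maps each input $x$ to a state $\rho(x)$, using a circuit $U(x)$ of $G$ gates, and compares inputs through $k(x,x')=\operatorname{Tr}\{\rho(x)\rho(x')\}$. Every prediction requires an estimate of a weighted sum of $N$ such overlaps. Write $\Lambda=\|\alpha\|_1/\varepsilon$. Gil-Fuster, Shin, Jerbi, Eisert and Kramer [1] found a conflict between the two natural cost measures for this task. Their *all-at-once* algorithm makes an optimal $O(\Lambda)$ queries but needs $\tilde O(NG\Lambda)$ gates. Their *list-and-sum* algorithm makes more queries but needs only $\tilde O(G\|\alpha\|_{2/3}/\varepsilon)$ gates. Their lower bound $\Omega(\Lambda)$ uses one training point, so both the optimal gate count and the tight rate for general $N$ were left open.

We settle both questions in the black-box model by adding the terms in the phase of a probe register. Given an estimate of the Gram matrix with constant operator-norm error, $O(\Lambda)$ feature-map calls and $O(G\Lambda)$ gates suffice (Theorems 1 and 3). Without this side information, which is exactly the setting of [1], the number of calls needed is of order

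$$
\Psi=\Lambda+R+\sum_{i=1}^{R}\frac{\ln R}{\ln\!\big(e+\varepsilon\ln R/|\alpha_i|\big)} \tag{1}
$$

(Theorem 2). Here the coefficients are sorted by decreasing magnitude, and $R\le\min\{N,\lceil\Lambda^2\rceil\}$ is an effective number of terms. Both bounds are tight for every coefficient vector, against algorithms that may measure and adapt between calls (Theorem 4).

## 2 Preliminaries

### 2.1 Problem set-up and notation

**Definition 1 (Problem set-up).** A feature map assigns an $n$-qubit unitary $U(x)$ to each input $x$. The state $\rho(x)$ is the reduction of $U(x)|0\rangle$ to a fixed set of feature qubits. Keeping all $n$ qubits gives the pure-state kernels of [1]. Given distinct training inputs $x_1,\dots,x_N$, coefficients $\alpha\in\mathbb R^N$ and a test input $x$, the task is to estimate

$$
f_\alpha(x)=\sum_{i=1}^N\alpha_i\kappa_i,\qquad \kappa_i=k(x,x_i)\in[0,1],
$$

to additive error $\varepsilon$ with probability at least $2/3$.

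We assume $|\alpha_1|\ge\dots\ge|\alpha_N|>0$ and $\Lambda\ge3$. For smaller $\Lambda$, sampling solves the task with $O(1)$ calls. We write $w_i=|\alpha_i|/\varepsilon$, $s_i=\operatorname{sign}\alpha_i$ and $\|\alpha\|_p=(\sum_i|\alpha_i|^p)^{1/p}$. The imaginary unit is $\mathrm i$, and $\circ$ denotes entrywise products and powers.

**Definition 2 (Access model).** A *call* applies the black box $U(x')$, its inverse, or a controlled version of either, and costs $G$ gates. The label $x'$ is classical and may depend on earlier measurement outcomes. Between calls, an algorithm may apply any quantum instrument with countably many outcomes. We write $Q(\alpha,\varepsilon)$ for the least worst-case number of calls that solves the task for every feature map.

This is the single-input oracle of [1], with the same gate accounting. Their training-set oracle $\sum_iU^\dagger(x_i)\otimes|i\rangle\langle i|$ is built from $N$ calls.

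**Definition 3 (Effective size).** Let $R$ be the least integer $R\ge1$ with $\sum_{i>R}w_i\le\sqrt R$. Put $h(w,L)=L/\ln(e+L/w)$, so that $\Psi=\Lambda+R+\sum_{i\le R}h(w_i,\ln R)$.

The function $h$ is nondecreasing in each argument, is homogeneous of degree one, and satisfies $h(w,L)\le L$.

**Definition 4 (Certificate).** A *certificate* is a known real positive-definite $N\times N$ matrix $\hat K$ such that $\hat K_{ii}\ge1$ for all $i$ and $\kappa\kappa^{\mathsf T}\preceq\hat K$.

Let $K=(k(x_i,x_{i'}))_{i,i'}$ be the Gram matrix. For every $c\in\mathbb R^N$, Cauchy–Schwarz gives

$$
(c\cdot\kappa)^2=\operatorname{Tr}\Big\{\rho(x)\sum_ic_i\rho(x_i)\Big\}^2\le c^{\mathsf T}Kc .
$$

So if $\tilde K$ is symmetric and $\|\tilde K-K\|_{\rm op}\le\eta$, then $\hat K=\tilde K+(\eta+1)I$ is a certificate for *every* test input. Its diagonal entries are at most $2+2\eta$.

### 2.2 Toolbox

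We use three published results.

**Fact 1 (Gram–Schmidt walk [2]).** There is a randomized polynomial-time algorithm that takes vectors $v_1,\dots,v_N$ of Euclidean norm at most $1$ and a point $\chi^0\in[-1,1]^N$. It outputs $\chi\in\{\pm1\}^N$ such that $Y=\sum_i(\chi_i-\chi^0_i)v_i$ satisfies $\mathbb E\,e^{u\cdot Y}\le e^{20\|u\|_2^2}$ for all $u$. In particular, $\mathbb EY=0$ and $\mathbb E(u\cdot Y)^2\le40\|u\|_2^2$.

**Fact 2 (Hamiltonian simulation [3, 4]).** Let $\mathcal W$ be a unitary whose block $\langle0|\mathcal W|0\rangle$, taken on $a\ge1$ auxiliary qubits, is a Hermitian operator $\mathcal H$. For $t\ne0$ and $0<\delta<1/2$, there is a circuit whose block is within $\delta$ of $e^{\mathrm it\mathcal H}$ in operator norm. It uses controlled $\mathcal W$ or $\mathcal W^\dagger$ a total of $O(1+|t|+h(|t|,\ln(1/\delta)))$ times, with $O(a)$ other gates per use.

**Fact 3 (Phase estimation [5]).** Let $\xi$ be real. Apply the inverse Fourier transform to $M^{-1/2}\sum_{p=0}^{M-1}e^{2\pi\mathrm i\xi p/M}|p\rangle$ and measure. With probability at least $9/10$, the outcome is within distance $6$ of $\xi$ modulo $M$.

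### 2.3 Related work

The closest work is [1]. Besides the bounds above, it gives a *sample-and-average* algorithm with $O(\Lambda^2)$ calls.

Converting probabilities to phases and then adding them is due to Gilyén, Arunachalam and Wiebe [6]; see also [7]. Oshio, Wada and Yamamoto [8] accumulate converted phases of a single amplitude on a shared probe. Accumulating a linear function of phases is also standard in sensor networks [9]. Theorem 2 applies these ideas with a separate budget for each term.

Treating large terms deterministically and sampling small ones is the idea of composite qDRIFT [10]. Zlokapa, Allen and Harrow [11] proved that this split is essentially optimal for Hamiltonian simulation, for every coefficient vector. The term $R$ in (1) is the counterpart of their bound, while the last term of (1) needs a different argument. Low [12] optimizes separate oracle costs for noncommuting sums. With equal costs, the leading term there is governed by $\|\alpha\|_{1/2}$, which is at least $\|\alpha\|_{2/3}$.

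Discrepancy methods are known to compress classical kernel sums [13, 14, 15], and our rounding step takes that idea from them. Compression to $O(\Lambda)$ terms followed by list-and-sum would give only $\tilde O(\Lambda^{3/2})$ calls. Repeat-until-success circuits with arctangent rotation angles appear in [16], and our final read-out is robust phase estimation [17, 18].

To our knowledge, two ingredients are new. One is the combination of exact nonlinear rotations with vector balancing on entrywise powers of the Gram matrix. The other is the adaptive lower bound of Appendix C.

## 3 Results

An algorithm that adds kernel values in a phase faces two choices.

1. **Which terms to visit.** It can keep the large terms and sample the rest, or it can use a certificate to select a balanced random subset.
2. **How to produce the phases.** It can approximate the desired linear phase, or it can implement a nonlinear phase exactly and cancel the nonlinearity afterwards.

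The first option in each pair is optimal without side information. The second option in each pair removes both the dependence on $N$ and the logarithmic overhead.

### 3.1 Existence and implementation of an exact phase gadget

**Lemma 1 (Exact gadget).** For integers $j\ge1$ and $m\ge0$, an index $i$ and a sign $\sigma$, there is a repeat-until-success circuit that applies exactly

$$
\exp\!\big(\mathrm i\sigma\arctan(2^{-m}\kappa_i^{\,j})\,Z\big)
$$

to a probe qubit. Each attempt uses $4j$ calls and $O(jn+m)$ Clifford+$T$ gates, and succeeds with probability at least $1/2$.

*Proof.* Take a work register consisting of $j$ pairs of $n$-qubit registers and $2m$ further qubits, all in $|0\rangle$. Define

$$
V=(U(x)\otimes U(x_i))^{\otimes j}\otimes I,\qquad P=\mathrm{SWAP}^{\otimes j}\otimes H^{\otimes2m},\qquad B=V^\dagger PV .
$$

Each SWAP exchanges the feature qubits of one pair, and $H$ is the Hadamard gate. Then $B$ is Hermitian and unitary, and $u:=\langle0|B|0\rangle=2^{-m}\kappa_i^j$.

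One attempt applies

$$
\frac{I+\mathrm i\sigma Z\otimes B}{\sqrt2}=V^\dagger\,e^{\mathrm i\sigma\frac\pi4Z\otimes P}\,V
$$

and measures the work register in the computational basis. The all-zero outcome acts on the probe as

$$
\frac{I+\mathrm i\sigma uZ}{\sqrt2}=\sqrt{\frac{1+u^2}{2}}\;e^{\mathrm i\sigma\arctan(u)Z}.
$$

Any other outcome $o$ acts as $\mathrm i\sigma\langle o|B|0\rangle Z/\sqrt2$. In that case we apply $Z$, which restores the probe, reset the work register and try again.

To implement the middle exponential, write the eigenvalue of $P$ on an auxiliary qubit with a Hadamard test, apply the Clifford gate $e^{\mathrm i\sigma\frac\pi4Z\otimes Z}$, and uncompute. Controlled SWAP and controlled Hadamard gates have exact Clifford+$T$ circuits. ∎

The gadget has no error, but its angle is not linear in $\kappa_i$. The next identity recovers the linear function at a summable cost. From now on, $\tau=2^{-8}$.

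**Lemma 2 (Linearization).** There are real numbers $b_1,b_2,\dots$ with $\sum_jj|b_j|\le2$ such that

$$
u=\frac1\tau\sum_{j\ge1}b_j\arctan(\tau u^j)\qquad(0\le u\le1).
$$

*Proof.* Write $\tau^{-1}\arctan(\tau u)=\sum_{m\ge1}c_mu^m$. Then $c_1=1$ and $\sum_{m\ge2}m|c_m|=\tau^2/(1-\tau^2)<1/2$.

The norm $\sum_mm|c_m|$ is submultiplicative under the Dirichlet convolution $(b*c)_l=\sum_{jm=l}b_jc_m$. The Neumann series therefore gives an inverse $b$ of $c$ with norm at most $2$. By absolute convergence,

$$
\sum_jb_j\sum_mc_mu^{jm}=\sum_l(b*c)_lu^l=u .
$$

The coefficients can be computed from $b_1=1$ and $b_l=-\sum_{j\mid l,\,j<l}b_jc_{l/j}$. ∎

### 3.2 Algorithms and query complexity

Given a certificate, let $r_i\ge0$ be the least integer with $4^{r_i}\ge\hat K_{ii}$. Rescale by setting

$$
y_i=2^{-r_i}\kappa_i,\quad a_i=2^{r_i}\alpha_i,\quad C_{ii'}=2^{-r_i-r_{i'}}\hat K_{ii'},\quad A=\|a\|_1,\quad F=f_\alpha(x)/A .
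$$

Then $C\succ0$, $C_{ii}\le1$, $yy^{\mathsf T}\preceq C$, and $F=a\cdot y/A\in[-1,1]$. For a scale $T=2^l$ and each order $j\ge1$, define vectors $g_j,t_j\in\mathbb R^N$ by

$$
g_{j,i}=\arctan(\tau2^{-j}y_i^j),\qquad t_j=\frac{Tb_j}{\tau A}\,a .
$$

Applying Lemma 2 at $u=y_i/2$ gives

$$
\sum_{j\ge1}t_j\cdot g_j=\frac{TF}{2},\qquad \sum_{j\ge1}j\|t_j\|_1\le\frac{2T}\tau. \tag{2}
$$

Lemma 1 with $m=8+j+jr_i$ rotates the probe by $\pm g_{j,i}$. So (2) describes a circuit of cost $O(T)$, except that the repetition counts $t_{j,i}$ are fractional. We use the certificate to round them.

**Algorithm 1 (Round-and-rotate, one shot at scale $T=2^l$).**

1. Prepare the probe in $|+\rangle$.
2. For $j=1,\dots,l+6$, independently round $t_j$ to $z_j\in\mathbb Z^N$, using Lemma A.1 with the matrix $\Gamma_j$ of Lemma A.2.
3. For each $j$ and $i$, apply $|z_{j,i}|$ gadgets of angle $\operatorname{sign}(z_{j,i})\,g_{j,i}$.
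4. Measure the probe observable $X$ or $-Y$, as required.

**Theorem 1 (Inference from a certificate).** Given a certificate $\hat K$, the inference task can be solved with

$$
O\Big(\frac1\varepsilon\sum_{i=1}^N|\alpha_i|\sqrt{\hat K_{ii}}\Big)
$$

calls. In particular, if the Gram matrix is known to operator-norm error $\eta$, then $O(\sqrt{1+\eta}\,\|\alpha\|_1/\varepsilon)$ calls suffice.

*Proof sketch.* Vector balancing keeps the total rounding error in the phase below a small constant, whatever the values of $N$ and $T$. Each shot is then a Hadamard test for $e^{\mathrm iTF}$ with small bias and expected cost $O(T)$. Robust phase estimation over dyadic scales recovers $F$. The full proof is in Appendix A. ∎

**Remark (List-and-sum as a special case).** The diagonal matrix with $\hat K_{ii}=|\alpha_i|^{-2/3}\sum_{i'}|\alpha_{i'}|^{2/3}$ is always a certificate, because $\sum_i\kappa_i^2/\hat K_{ii}\le1$. For this matrix, Theorem 1 gives $O(\|\alpha\|_{2/3}/\varepsilon)$ calls. This is the list-and-sum bound of [1] without its logarithmic factors.

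**Remark (Cost of the side information).** Standard kernel training already estimates $K$. If that estimate is too coarse, entrywise error $1/N$ gives $\eta\le1$, and amplitude estimation achieves this with $O(N^3\log N)$ calls. This one-time cost is not counted in Theorem 1. It is independent of $\alpha$, $\varepsilon$ and $x$.

The roundings are classical, take polynomial time in real arithmetic, and do not depend on $x$. They can therefore be precomputed. The success probability includes their randomness, so one stores independent copies and takes a median for higher confidence.

The next theorem uses no side information.

**Theorem 2 (Inference without side information).** For every $\alpha$ and $\varepsilon$ with $\Lambda\ge3$,

$$
Q(\alpha,\varepsilon)=\Theta(\Psi),
$$

with universal constants.

*Proof sketch.* We estimate the terms with $i>R$ by sampling. Each of the first $R$ terms shifts a common pointer register in proportion to $\alpha_i\kappa_i$, and one Fourier measurement reads the total shift. Appendix B gives the details. The lower bound is Theorem 4(b). ∎

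For coefficients of equal magnitude, $\min\{N/2,\Lambda^2/4\}\le R\le\min\{N,\lceil\Lambda^2\rceil\}$. Substituting into (1) gives the following comparison, where $c>0$ is any constant.

| Regime | Calls in [1] | No side information | Gram matrix known, $\eta=O(1)$ |
|---|---|---|---|
| $N\le\Lambda/\log\Lambda$ | $\tilde O(\sqrt N\Lambda)$ | $\Theta(\Lambda)$ | $\Theta(\Lambda)$ |
| $N=\Theta(\Lambda)$ | $\tilde O(\Lambda^{3/2})$ | $\Theta(\Lambda\log\Lambda/\log\log\Lambda)$ | $\Theta(\Lambda)$ |
| $\Lambda^{1+c}\le N\le\Lambda^2$ | $\tilde O(\sqrt N\Lambda)$ | $\Theta(N)$ | $\Theta(\Lambda)$ |
| $N\ge\Lambda^2$ | $O(\Lambda^2)$ | $\Theta(\Lambda^2)$ | $\Theta(\Lambda)$ |

### 3.3 Resource estimates

**Theorem 3 (Number of gates).**

(a) For $\eta=O(1)$, the algorithm of Theorem 1 uses $O((G+n)\Lambda)$ gates and $O(n\log\Lambda)$ qubits. Outside the calls, it needs only Clifford+$T$ gates, measurements and resets.

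(b) The algorithm of Theorem 2 uses $O((G+n+\log\Lambda)\Psi)$ one- and two-qubit gates.

*Proof.* In (a), all $r_i$ are bounded. An attempt of order $j$ therefore has $4j$ calls and $O(jn)$ other operations, on $O(jn)$ qubits. The order $j$ is $O(\log\Lambda)$, and the $O(\log^2\Lambda)$ shots each add $O(1)$ operations.

In (b), each use of a block-encoding in Appendix B has four calls and $O(n+\log\Lambda)$ other gates. Each sample has two calls and $O(n)$ other gates. The Fourier transform adds $O(\log^2\Lambda)$ gates. ∎

Under the convention $n=O(G)$ of [1], part (a) gives $O(G\Lambda)$ gates. This saves a factor $N$ over all-at-once. It also saves a factor $\|\alpha\|_{2/3}/\|\alpha\|_1$, which can be as large as $\sqrt N$, over list-and-sum. Neither of our algorithms uses the training-set oracle or quantum random-access memory.

### 3.4 Matching lower bounds

**Theorem 4 (Lower bounds for every coefficient vector).** Let $\Lambda\ge3$. The following bounds already hold for single-qubit, pure-state feature maps.

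(a) Every algorithm needs at least $\Lambda/15$ calls to $U(x)$ in the worst case, even if all training unitaries are known exactly and free to use.

(b) Without side information, every algorithm needs $\Omega(\Psi)$ calls in the worst case.

The proof is in Appendix C. Part (a) shows that Theorems 1 and 3(a) are optimal when $\eta=O(1)$ and $n=O(G)$, with each call charged $G$ gates. It also shows that the query complexity in the unit-cost model of [1] is $\Theta(\Lambda)$ for every $\alpha$. Part (b) shows that the side information in Theorem 1 cannot be dropped.

The last term of (1) comes from an uncertainty principle. After $d$ calls to $U(x_i)$, all amplitudes are polynomials of degree at most $d$ in the entries of that unitary. Multiplication by a phase that is linear in $\kappa_i$ always moves some weight out of this polynomial space. These losses add up over the training points, and an accurate estimate is possible only if their sum is bounded.

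## 4 Discussion

The conflict between query-optimal and gate-optimal inference disappears once the Gram matrix is available. A sum of arbitrarily many kernel values then costs, up to a constant, no more calls than one kernel value with the same total weight. Without the Gram matrix, (1) separates the cost into three parts: the Heisenberg limit $\Lambda$, the number $R$ of terms that must be inspected, and the price of making $R$ approximate phases accurate together.

There are several limitations. The constants are large, and we have not optimized them. The probe must stay coherent over many calls, as in amplitude estimation. The lower bounds concern black boxes, so they are not circuit lower bounds for a particular feature map. Theorem 4(b) does not apply to the programmable oracle of [1], which can address inputs in superposition. Finally, we do not know the optimal dependence on $\eta$ between the two settings solved here.

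# Supplementary Material

## A Inference from a certificate

**Lemma A.1 (Balanced rounding).** Let $\Gamma\succ0$ have diagonal entries at most $D$, and let $t\in\mathbb R^N$. From $\Gamma$ and $t$ one can sample $z\in\mathbb Z^N$ such that $\mathbb Ez=t$, $\mathbb E\|z\|_1=\|t\|_1$, and

$$
\operatorname{Var}(g\cdot z)\le10D\qquad\text{for every }g\text{ with }gg^{\mathsf T}\preceq\Gamma .
$$

*Proof.* Apply Fact 1 to the columns of $(\Gamma/D)^{1/2}$, starting from $\chi^0_i=2(t_i-\lfloor t_i\rfloor)-1$. Set $z_i=\lfloor t_i\rfloor+(\chi_i+1)/2$. Then $Y=2(\Gamma/D)^{1/2}(z-t)$.

Since $\mathbb EY=0$ and $\Gamma$ is invertible, $\mathbb Ez=t$. The two possible values of $z_i$ never have opposite signs, so $\mathbb E|z_i|=|t_i|$.

If $gg^{\mathsf T}\preceq\Gamma$, then $g=\Gamma^{1/2}u$ with $\|u\|_2\le1$. Hence $g\cdot(z-t)=\tfrac12\sqrt D\,u\cdot Y$, whose second moment is at most $10D$. ∎

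The vectors $g_j$ are unknown, but the certificate controls all of them.

**Lemma A.2 (Certificates for the gadget angles).** Let $\lambda_j=\tau2^{-j}$ and

$$
\Gamma_j=\operatorname{artanh}(\lambda_j)\sum_{m\text{ odd}}\frac{\lambda_j^m}{m}\,C^{\circ jm}.
$$

Then $\Gamma_j\succ0$, its diagonal entries are at most $2\lambda_j^2$, and $g_jg_j^{\mathsf T}\preceq\Gamma_j$.

*Proof.* The entries of $C$ have modulus at most $1$, so the series converges. Its diagonal is at most $\operatorname{artanh}(\lambda_j)^2\le2\lambda_j^2$. By the Schur product theorem, every $C^{\circ p}$ is positive definite.

Put $C_0=yy^{\mathsf T}$. The difference $C^{\circ p}-C_0^{\circ p}$ telescopes into entrywise products of $C$, $C_0$ and $C-C_0$, each of which is positive semidefinite. Therefore $(c\cdot y^{\circ p})^2\le c^{\mathsf T}C^{\circ p}c$ for all $c\in\mathbb R^N$. Expanding the arctangent and applying Cauchy–Schwarz gives

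$$
(c\cdot g_j)^2\le\Big(\sum_{m\text{ odd}}\frac{\lambda_j^m}{m}\Big)\sum_{m\text{ odd}}\frac{\lambda_j^m}{m}(c\cdot y^{\circ jm})^2\le c^{\mathsf T}\Gamma_jc .\qquad∎
$$

**Proof of Theorem 1.**

*Step 1: Accuracy of one shot.* Put $J=l+6$. Algorithm 1 applies $e^{\mathrm i\Phi Z}$ to the probe, where $\Phi=\sum_{j\le J}z_j\cdot g_j$. By (2) and $|g_{j,i}|\le\lambda_j$,

$$
|\mathbb E\Phi-TF/2|\le T\sum_{j>J}|b_j|2^{-j}\le T2^{-J}=\frac1{64}.
$$

The roundings are independent, so Lemmas A.1 and A.2 give

$$
\operatorname{Var}\Phi\le20\sum_j\lambda_j^2\le\frac{20\tau^2}{3}<\frac1{64^2}.
$$

It follows that

$$
\big|\mathbb Ee^{2\mathrm i\Phi}-e^{\mathrm iTF}\big|\le\mathbb E|2\Phi-TF|\le\frac1{16}.
$$

Measuring $X$ or $-Y$ gives a $\pm1$ outcome whose mean is the real or imaginary part of $\mathbb Ee^{2\mathrm i\Phi}$, respectively.

*Step 2: Cost of one shot.* A gadget of order $j$ uses at most $8j$ calls in expectation. By Lemma A.1 and (2), a shot uses at most $8\sum_jj\|t_j\|_1\le16T/\tau$ calls in expectation.

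*Step 3: Read-out.* Let $L=\lceil\log_2(A/\varepsilon)\rceil$. For $l=0,\dots,L$, take $M_l=32(L-l+5)$ shots in each of the two bases at scale $T=2^l$, with fresh roundings for every shot. Combine the two empirical means into a complex number $\zeta_l$.

By Hoeffding's inequality, all empirical means are within $1/4$ of their expectations, except with probability

$$
4\sum_{l=0}^Le^{-M_l/32}<\frac1{20}.
$$

On this event, $|\zeta_l-e^{\mathrm i2^lF}|\le\sqrt2/4+1/16<1/2$. Thus $\arg\zeta_l$ is within $\pi/6$ of $2^lF$ modulo $2\pi$.

Set $F_{-1}=0$, and let $F_l$ be the point of $2^{-l}(\arg\zeta_l+2\pi\mathbb Z)$ nearest to $F_{l-1}$. We claim that $|F_l-F|\le2^{-l}\pi/6$. This holds for $l=-1$, because $|F|\le1<\pi/3$.

Assume it holds for $l-1$. One candidate for $F_l$ lies within $2^{-l}\pi/6$ of $F$, and hence within $2^{-l}\pi/2$ of $F_{l-1}$. The candidates are $2^{-l}\cdot2\pi$ apart, so this candidate is the one selected. The claim follows, and the output $AF_L$ is within $\varepsilon$ of $f_\alpha(x)$.

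*Step 4: Total cost.* The expected number of calls is at most

$$
\sum_{l=0}^L2M_l\cdot\frac{16\cdot2^l}{\tau}=O(2^L)=O(A/\varepsilon).
$$

Stop the algorithm if it would exceed ten times this bound. By Markov's inequality, the total failure probability is at most $1/20+1/10<1/3$. Finally, $A\le2\sum_i|\alpha_i|\hat K_{ii}^{1/2}$. The statement about $\eta$ follows from the certificate constructed after Definition 4. ∎

## B Inference without side information

We prove the upper bound of Theorem 2. Write $f_\alpha(x)/\varepsilon=S_{\rm head}+S_{\rm tail}$, where $S_{\rm head}=\sum_{i\le R}s_iw_i\kappa_i$. We estimate each part to error $1/2$.

*Step 1: The tail.* Let $W=\sum_{i>R}w_i\le\sqrt R$. If $W=0$, there is nothing to estimate. Otherwise, draw $i>R$ with probability $w_i/W$ and perform a SWAP test, which gives a $\pm1$ outcome with mean $\kappa_i$. Multiply the outcome by $s_iW$.

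The result has mean $S_{\rm tail}$ and variance at most $R$. By Chebyshev's inequality, the average of $40R$ samples has error at most $1/2$ with probability at least $9/10$. This uses $80R$ calls.

*Step 2: The pointer.* Let $M$ be the least power of two with $M\ge32\Lambda$, and put

$$
\hat P=\sum_{p=0}^{M-1}\Big(\frac{2p}{M}-1\Big)|p\rangle\langle p| .
$$

To block-encode $\hat P$, prepare a second register uniformly over $p'\in\{0,\dots,M-1\}$. Apply the sign $+1$ if $p'<p$ and $-1$ otherwise, then undo the preparation. This takes $O(\log\Lambda)$ gates.

Tensoring with the operator $B$ from Lemma 1, for $j=1$ and $m=0$, block-encodes $\kappa_i\hat P$ with four calls.

Prepare the pointer in uniform superposition. For $i=1,\dots,R$, use Fact 2 to apply $\exp(12\pi\mathrm i\,s_iw_i\kappa_i\hat P)$ with $\delta=1/(800R^2)$. Up to a global phase, the ideal final state is

$$
M^{-1/2}\sum_pe^{2\pi\mathrm i(12S_{\rm head})p/M}|p\rangle .
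$$

We have $|12S_{\rm head}|+6<M/2$. Fact 3 therefore gives $S_{\rm head}$ to error $1/2$ with probability at least $9/10$.

*Step 3: Error and cost.* Suppose a unitary has a block within $\delta$ of a target unitary. On any input with zeroed auxiliary qubits, the actual and ideal outputs have inner product with real part at least $1-\delta$. They are therefore within distance $\sqrt{2\delta}$.

The $R$ simulations thus change the final state by at most $R\sqrt{2\delta}=1/20$. The total failure probability is at most $1/10+1/10+1/20<1/3$.

For $R\ge2$ we have $\ln(1/\delta)\le12\ln R$. By monotonicity and homogeneity of $h$, term $i$ costs $O(1+w_i+h(w_i,\ln R))$ calls. For $R=1$, it costs $O(1+w_1)$. Summing over $i\le R$ and adding the tail gives $O(\Psi)$. ∎

## C Matching lower bounds: statements and proofs

### C.1 The Heisenberg term

**Proof of Theorem 4(a).** Take $U(x_i)=I$ when $\alpha_i>0$, and $U(x_i)=X$ when $\alpha_i<0$. Let $U(x)=e^{-\mathrm i\theta Y}$, and let all other inputs have the identity as their unitary. Then

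$$
f_\alpha(x)=\|\alpha\|_1\cos^2\theta-\sum_{\alpha_i<0}|\alpha_i| .
$$

Choose $\theta=\pi/4\pm\Delta$, where $\sin2\Delta=3/\Lambda$ and $0<2\Delta\le\pi/2$. The two values of $f_\alpha(x)$ differ by $3\varepsilon$. The output distributions must therefore have total variation distance at least $1/3$.

The two unitaries differ in operator norm by at most $2\Delta\le3\pi/(2\Lambda)$, as do their inverses and controlled versions. Following the hybrid argument [19], replace the calls to $U(x)$ one at a time. Each replacement changes the output distribution by at most this amount. Hence at least $2\Lambda/(9\pi)>\Lambda/15$ calls are needed. ∎

### C.2 An uncertainty principle for polynomials

For an integer $d\ge0$ and a real number $v\ne0$, set

$$
D=2d+1,\qquad \mu=\min\Big\{1,\frac{|v|}{4D}\Big\},\qquad \beta(d,v)=\Big(\frac\mu7\Big)^D .
$$

**Lemma C.1.** Let $\mathcal I=[1/4,3/4]$. For all complex polynomials $p,q$ of degree at most $d$,

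$$
\|e^{\mathrm ivk}q-p\|^2_{L^2(\mathcal I)}\ge2\Big(\frac\mu5\Big)^{2D}\|q\|^2_{L^2(\mathcal I)} .
$$

*Proof.* Let $u(k)=e^{\mathrm ivk}q(k)$. Choose a step $\xi=\pm\mu/|v|$, so that $D|\xi|\le1/4$. Define the shift operator $(E\phi)(k)=\phi(k+\xi)$, and put $\omega=e^{\mathrm iv\xi}$. Then $|\omega-1|=2\sin(\mu/2)\ge4\mu/5$.

Finite differences of order $d+1$ annihilate $p$ and $q$. Since $(E-\omega)u=\omega e^{\mathrm ivk}(E-1)q$, we get

$$
(E-1)^{d+1}p=0,\qquad(E-\omega)^{d+1}u=0 .
$$

Expand $(\omega-1)^D=((E-1)+(\omega-E))^D$ binomially, and let

$$
\mathcal A=\sum_{l=d+1}^{D}\binom Dl(E-1)^l(\omega-E)^{D-l}.
$$

The omitted terms annihilate $u$, and $\mathcal A$ annihilates $p$. Therefore

$$
(\omega-1)^Du=\mathcal A(u-p).
$$

The operator $\mathcal A$ is a polynomial in $E$ of degree at most $D$. The absolute values of its coefficients sum to at most $2^{D-1}2^D=4^D/2$.

Use $\xi>0$ on the left half of $\mathcal I$ and $\xi<0$ on the right half, so that all shifted points remain in $\mathcal I$. On either half $\mathcal I'$, the triangle inequality gives

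$$
\Big(\frac{4\mu}5\Big)^D\|u\|_{L^2(\mathcal I')}\le\frac{4^D}{2}\|u-p\|_{L^2(\mathcal I)} .
$$

Square, add the two halves, and use $|u|=|q|$. ∎

We now define the hard distribution $\nu$. Draw $k$ uniformly from $\mathcal I$, and independently draw two uniform signs $\sigma,\sigma'$. Set

$$
c=\sigma\sqrt k,\qquad c'=\sigma'\sqrt{1-k},\qquad U=\begin{pmatrix}c&-c'\\ c'&c\end{pmatrix}.
$$

Let $\mathcal V_d\subset L^2(\nu)$ consist of the functions

$$
\psi=\sum_{a,b\in\{0,1\}}c^a(c')^b\,q_{ab}(k),\qquad\deg q_{ab}\le d ,
$$

and let $\Pi_d$ be the orthogonal projector onto $\mathcal V_d$. This space contains every polynomial of degree at most $d$ in $c,c'$.

**Lemma C.2.** $\ \|\Pi_d\,e^{\mathrm ivk}\,\Pi_d\|_{\rm op}\le\exp(-\beta(d,v)^2/2)$.

*Proof.* The random signs make the four summands of $\psi$ orthogonal, even when the $q_{ab}$ are arbitrary functions of $k$. The squared norm of summand $(a,b)$ carries the weight $k^a(1-k)^b$. On $\mathcal I$, the maximum of each weight is at most three times its minimum.

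Apply Lemma C.1 to each summand. For all $\psi,\psi'\in\mathcal V_d$,

$$
\|e^{\mathrm ivk}\psi-\psi'\|^2\ge\frac23\Big(\frac\mu5\Big)^{2D}\|\psi\|^2\ge\beta(d,v)^2\|\psi\|^2 .
$$

Take $\psi'=\Pi_de^{\mathrm ivk}\psi$. Pythagoras gives $\|\psi'\|^2\le(1-\beta^2)\|\psi\|^2\le e^{-\beta^2}\|\psi\|^2$. ∎

### C.3 A constraint on adaptive algorithms

**Lemma C.3.** Suppose an algorithm solves the task with at most $Q$ calls and no side information. Then there are integers $d_i\ge0$ with $\sum_id_i\le Q$ such that

$$
\sum_{i=1}^N\beta(d_i,w_i/2)^2<3 .
$$

*Proof.* Draw the $U(x_i)$ independently from $\nu$, and use the identity at every other input, including the test input. Then $\kappa_i=k_i$. Let $S=\sum_is_iw_ik_i$, and let $\hat S$ be the algorithm's output divided by $\varepsilon$. Since $|S-\hat S|\le1$ with probability at least $2/3$,

$$
\mathbb E\cos\frac{S-\hat S}{2}\ge\frac23\cos\frac12-\frac13>\frac14. \tag{3}
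$$

Refine all instruments so that each outcome has one Kraus operator. A complete transcript $\ell$ then fixes the output $\hat S_\ell$, the sequence of calls, and all operators between the calls. In particular, it fixes the number $d_i(\ell)$ of calls to $U(x_i)$.

Let $\psi_{\ell,o}$ be the coordinates of the unnormalized final state along this transcript, so that $\Pr[\ell\mid U]=\sum_o|\psi_{\ell,o}|^2$. The entries of each call to $U(x_i)$ are affine in $c_i,c'_i$. As in the polynomial method [20], it follows that

$$
\psi_{\ell,o}\in\bigotimes_{i=1}^N\mathcal V_{d_i(\ell)} .
$$

The function $e^{\mathrm iS/2}$ is a product over $i$, and the operator norm is multiplicative under tensor products. Lemma C.2 therefore gives

$$
\begin{aligned}
\Big|\mathbb E\big[\mathbf 1_\ell\,e^{\mathrm iS/2}\big]\Big|
&=\Big|\sum_o\Big\langle\psi_{\ell,o},\ \bigotimes_i\big(\Pi_{d_i(\ell)}e^{\mathrm is_iw_ik_i/2}\Pi_{d_i(\ell)}\big)\,\psi_{\ell,o}\Big\rangle\Big|\\
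&\le\Pr[\ell]\,\exp\Big(-\frac12\sum_i\beta(d_i(\ell),w_i/2)^2\Big).
\end{aligned}
$$

The output is constant on each transcript, so the left side of (3) is at most the sum of these bounds over $\ell$. Some transcript of positive probability must therefore have $\sum_i\beta(d_i(\ell),w_i/2)^2<2\ln4<3$. This transcript makes at most $Q$ calls. ∎

### C.4 Proof of Theorem 4(b)

Let $Q$ be the cost of a correct algorithm. Part (a) gives $\Lambda\le15Q$, and in particular $Q\ge1$. Take the integers $d_i$ from Lemma C.3, and write

$$
D_i=2d_i+1,\qquad\beta_i=\Big(\frac17\min\Big\{1,\frac{w_i}{8D_i}\Big\}\Big)^{D_i},\qquad\sum_i\beta_i^2<3 .
$$

*Step 1: $R=O(Q)$.* Put $m=R-1$. We may assume $m\ge10^4$, since otherwise $R=O(1)$. By minimality of $R$, the number $\lambda=m^{-1/2}\sum_{i>m}w_i$ exceeds $1$. There are two cases.

*Case 1: $w_m\ge140/\sqrt m$.* If $Q\le m/2$, then at least $m/2$ of the indices $i\le m$ have $d_i=0$. Each of them satisfies $\beta_i^2\ge\min\{1/49,\,6.25/m\}$. Their sum exceeds $3$, a contradiction. Hence $Q>m/2$.

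*Case 2: $w_m<140/\sqrt m$.* We use a different distribution. Let $b=22/\sqrt m\le1/4$, and fix a hidden sign $\sigma$. Set $\kappa_i=0$ for $i\le m$. For $i>m$, draw $\kappa_i\in\{0,1\}$ independently, with

$$
\Pr[\kappa_i=1]=\tfrac12+\sigma s_ib .
$$

Realize the values $1$ and $0$ by $U(x_i)=I$ and $U(x_i)=X$, with the identity at every other input.

The sum $S=f_\alpha(x)/\varepsilon$ has mean $S_0+22\sigma\lambda$, where $S_0=\frac12\sum_{i>m}s_iw_i$ is known. Its variance is at most $\frac14w_m\sum_{i>m}w_i\le35\lambda$. By Chebyshev's inequality, it deviates from its mean by $21\lambda$ or more with probability at most $35/441<1/12$.

It follows that $\operatorname{sign}(\hat S-S_0)=\sigma$ with probability at least $2/3-1/12=7/12$, for either value of $\sigma$. The two output distributions therefore have total variation distance at least $1/6$.

On the other hand, the algorithm can be simulated by drawing $\kappa_i$ at its first call to $U(x_i)$. After accounting for the known signs $s_i$, this uses at most $Q$ independent coins with success probability $\frac12+\sigma b$. The relative entropy per coin between the two hypotheses is

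$$
2b\ln\frac{1/2+b}{1/2-b}\le16b^2 .
$$

Pinsker's inequality gives $1/6\le\sqrt{8Qb^2}$. Hence $Q\ge1/(288b^2)=\Omega(m)$.

*Step 2: The logarithmic term.* The term vanishes if $R=1$, so assume $R\ge2$. Put $L=\ln R$ and $h_i=h(w_i,L)$.

At most $3\sqrt R$ indices satisfy $\beta_i\ge R^{-1/4}$. Since $h_i\le\ln R\le\sqrt R$, these indices contribute at most $3R$ to $\sum_{i\le R}h_i$.

Every other index satisfies $\ln(1/\beta_i)>L/4$. We claim that it also satisfies $h_i<56D_i$. Suppose instead that $56D_i\le h_i$. Then $56D_i\le L$, and

$$
\ln\frac1{\beta_i}=D_i\ln\max\Big\{7,\frac{56D_i}{w_i}\Big\}\le\frac{h_i}{56}\cdot2\ln\Big(e+\frac L{w_i}\Big)=\frac L{28},
$$

a contradiction. Therefore

$$
\sum_{i\le R}h_i\le3R+56\sum_{i\le R}(2d_i+1)\le59R+112Q .
$$

Together with Step 1 and $\Lambda\le15Q$, this gives $\Psi=O(Q)$. ∎
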